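\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ngt}{neg}

\begin{document}

\title{The Morse Index of Vortex Relative Equilibria \\ with Circulations of Arbitrary Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive circulations, Roberts showed that the Morse index of a relative equilibrium of the planar $n$-vortex problem counts its pairs of real eigenvalues. We extend this theorem to all nonzero circulations. Each real pair carries a sign, and the index of a nondegenerate solution equals the signed count plus an explicit constant. We then prove a converse: if at least half of the vortices spin in the direction of the rotation, every combination of index, real pairs and complex quadruples allowed by the formula actually occurs. For collinear solutions in which most vortices spin the other way, we find an additional source of instability.
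\end{abstract}

\section{Introduction}

A {\em relative equilibrium} of the planar $n$-vortex problem is a configuration that turns as a rigid body with angular velocity $\omega\neq0$. Such configurations are the critical points of the Hamiltonian $H$ on a level set of the linear and angular impulse, so each has a Morse index $\iota$. Each is also a rest point in a rotating frame, where the linearized flow has some number $r$ of nonzero real pairs $\pm\lambda$ and some number $k$ of complex quadruples $\pm\lambda,\pm\bar\lambda$. When all circulations $\Gamma_j$ are positive, Roberts~\cite{R18} proved that $\iota=r$, sharpening his earlier characterization of linear stability~\cite{R13}. For mixed signs his numerical experiments suggested no relation between $\iota$, $r$ and $k$, and he proposed extending the theory to that case.

The aim of this paper is to find the relation and to show that it is optimal. The quadratic form $\omega\sum_j\Gamma_j|v_j|^2$ has a signature $(p,q)$ on the space of nontrivial perturbations. Up to explicit corrections of at most two, $p$ and $q$ are the numbers of vortices spinning with and against the rotation. The same form splits the real pairs into $r_+$ positive and $r_-$ negative ones. Theorem~\ref{thm:index} states that
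$$
\iota \;=\; 2q+r_+-r_-
$$
for every nondegenerate relative equilibrium, and gives the correction term for degenerate ones. Roberts' theorem is contained in the case $q=0$. The formula leads to the constraints
\begin{equation}
r\equiv\iota \pmod 2,\qquad r\geq|\iota-2q|,\qquad r+2k\leq\min\{\iota,\;2p+2q-\iota\}.
\label{eq:star}
\end{equation}
Our second main result, Theorem~\ref{thm:converse}, is that every solution of~(\ref{eq:star}) with $\iota-r\leq2p+4$ is realized by a relative equilibrium. This settles exactly which data occur when at least half of the vortices spin with the rotation. It also shows that $p$, $q$ and the index determine $r$ if and only if $pq=0$. We do not settle the range $\iota-r>2p+4$, but we prove that collinear solutions obey a further restriction there (Theorem~\ref{thm:collinear}).

The closest earlier result for mixed signs is due to Hu, Portaluri and Xing~\cite{HPX}. In our notation, they proved that $\iota=2q$ for a nondegenerate solution that is spectrally stable. Barry, Hall and Wayne~\cite{BHW} related stability to the extrema of a limiting potential when one vortex is dominant. The first and third constraints in~(\ref{eq:star}) hold for general Hamiltonian systems~\cite{KKS}. The second depends on an anti-commutation property of the vortex Hessian exploited in~\cite{R13}. We combine that property with a standard inertia count for symmetric pencils~\cite{GLR}, of the kind that underlies the Grillakis--Jones instability criterion (see~\cite{KM}). The converse is proved by adding weak vortices and small dipoles one at a time. Adding a small body at a rest point is a familiar device, used by Xia~\cite{Xia} for central configurations and by Aref and Vainchtein~\cite{AV} for vortices. Continuation from infinitesimal clusters of vortices was developed by O'Neil~\cite{ON11,ON13}. What is needed here in addition is control of every new eigenvalue and of its sign.

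Section~2 sets up the problem. The index formula is proved in Section~3 and its converse in Section~4. Section~5 applies these ideas to collinear solutions and to a four-vortex family from~\cite{R18}.

\section{Relative Equilibria}

Let $z=(z_1,\dots,z_n)\in\CC^n$ list the distinct positions of $n\geq2$ vortices with nonzero real circulations $\Gamma_j$. The Hamiltonian and the equations of motion are
$$
H(z)=-\sum_{j<l}\Gamma_j\Gamma_l\ln|z_j-z_l|,\qquad
\dot z_j=i\sum_{l\neq j}\frac{\Gamma_l}{\bar z_j-\bar z_l}.
$$
We write $\Gamma=\sum_j\Gamma_j$, $L=\sum_{j<l}\Gamma_j\Gamma_l$ and $I(z)=\sum_j\Gamma_j|z_j|^2$. Either $\Gamma$ or $L$ may vanish.

\subsection{Relative equilibria as critical points}

\begin{define}
A configuration $z$ is a {\em relative equilibrium} if $c+e^{i\omega t}(z_j-c)$ is a solution for some $c\in\CC$ and some real $\omega\neq0$. We let $n_+$ and $n_-$ be the numbers of indices $j$ with $\omega\Gamma_j>0$ and $\omega\Gamma_j<0$, respectively.
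\end{define}

Replacing each $\Gamma_j$ by $\Gamma_j/\omega$ multiplies $H$ by a positive constant, preserves the level sets of the impulses, and divides all eigenvalues by $\omega$. None of the integers studied below is affected. In all computations we therefore take $c=0$ and $\omega=1$. In the rotating frame the equations become $\dot z=-iF(z)$, where
$$
F_j(z)=z_j-\sum_{l\neq j}\frac{\Gamma_l}{\bar z_j-\bar z_l}.
$$
Introduce the nondegenerate forms
$$
h(v,w)=\sum_j\Gamma_j\bar v_jw_j,\qquad \langle v,w\rangle=\re h(v,w).
$$
The Hermitian form $h$ has signature $(n_+,n_-)$, and $F$ is the gradient of $G=H+I/2$ with respect to $\langle\cdot,\cdot\rangle$. With $s=(1,\dots,1)$, every configuration satisfies
\begin{equation}
h(s,F(z))=h(s,z),\qquad h(z,F(z))=I(z)-L.
\label{eq:identities}
\end{equation}
At a relative equilibrium $F(z)=0$, and hence
\begin{equation}
h(s,s)=\Gamma,\qquad h(s,z)=0,\qquad h(z,z)=L.
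\label{eq:gram}
\end{equation}

The derivative of $F$ is $1+C$, where
$$
(Cv)_j=\sum_{l\neq j}\Gamma_l\frac{\bar v_j-\bar v_l}{(\bar z_j-\bar z_l)^2},
\qquad
h(Cv,w)=\sum_{j<l}\Gamma_j\Gamma_l\frac{(v_j-v_l)(w_j-w_l)}{(z_j-z_l)^2}.
$$
Thus $C$ is conjugate-linear and $h(Cv,w)=h(Cw,v)$. It follows that $C$ is symmetric for $\langle\cdot,\cdot\rangle$, and that $C^2$ is complex-linear and self-adjoint for $h$. The Hessian of $G$ and the stability matrix are
$$
Q(v,w)=\langle(1+C)v,w\rangle\qquad\mbox{and}\qquad B=-i(1+C).
$$
Since $C$ anti-commutes with $i$,
\begin{equation}
B^2=C^2-1.
\label{eq:square}
\end{equation}

\subsection{Removing the trivial eigenvalues}

At a relative equilibrium we have $Cs=0$ and $Cz=z$. So $C$ preserves $V=\CC s\oplus\CC z$ and its $h$-orthogonal complement $V^\perp$. All of $h$, $C$, $Q$ and $B$ descend to
$$
W=V^\perp/(V\cap V^\perp),
$$
and $h$ is nondegenerate there. If $\Gamma L\neq0$, then $W=V^\perp$ has complex dimension $n-2$. In passing from $\CC^n$ to $W$, each of the orthogonal vectors $s,z$ removes one square of its own sign from $h$, or one square of each sign if it is null. By~(\ref{eq:gram}), the signature of $h$ on $W$ is $(p,q)$, where in terms of the original circulations
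\begin{equation}
p=n_+-[\,\omega\Gamma\geq0\,]-[\,L\geq0\,],\qquad
q=n_--[\,\omega\Gamma\leq0\,]-[\,L\leq0\,].
\label{eq:pq}
\end{equation}
A bracket equals $1$ if the enclosed statement is true and $0$ otherwise.

On $V$, and on its dual $\CC^n/V^\perp$, the only eigenvalues of $C$ are $0$ and $\pm1$. By~(\ref{eq:square}), the eigenvalues of $B$ that we have discarded are $0$ and $\pm i$. We call them {\em trivial}.

\begin{define}
The {\em Morse index} $\iota$, the {\em coindex} and the {\em nullity} $\nu$ of $z$ are the numbers of negative, positive and zero squares of $Q$ on the real vector space $W$. We call $z$ {\em nondegenerate} if $\nu=0$, and {\em linearly stable} if in addition $B|_W$ is semisimple with imaginary spectrum.
\end{define}

To compare this with the usual definition, let ${\cal N}=\{w: h(s,w)=0,\ I(w)=L\}$. The Hessian of $H|_{\cal N}$ at $z$ is the restriction of $Q$. If $L\neq0$, then $T_z{\cal N}=V^\perp\oplus\R\,iz$. Hence $W$ is the tangent space of ${\cal N}$ modulo rotations (and modulo translations when $\Gamma=0$), and $\iota$ is the Morse index of $H|_{\cal N}$, as in~\cite{R18}. If $L=0$, then $V^\perp$ is a hyperplane in $T_z{\cal N}$, and the index of $H|_{\cal N}$ is $\iota$ or $\iota+1$. The two extra zero eigenvalues always present when $L=0$~\cite{R13} are counted here as trivial.

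\section{Linear Stability and the Morse Index}

\subsection{The sign of a pair of eigenvalues}

Group the generalized eigenspaces of the self-adjoint map $C^2$ into an $h$-orthogonal sum
$$
W=W_r\oplus W_0\oplus W_e\oplus W_c,
$$
according as the eigenvalue is real and greater than $1$, equal to $1$, real and less than $1$, or nonreal. Each summand is invariant under $C$ and $B$. By~(\ref{eq:square}), they carry the real pairs, the zero eigenvalues, the imaginary pairs and the complex quadruples of the Hamiltonian matrix $B$, in that order. Counting with algebraic multiplicity, $\dim_\CC W_r=r$ and $\dim_\CC W_c=2k$.

The form $h$ vanishes on the part of $W_c$ belonging to the upper half-plane, and on the part belonging to the lower half-plane. So its signature on $W_c$ is $(k,k)$. Multiplication by $i$ exchanges the generalized eigenspaces of $C$ for $\mu$ and $-\mu$. In particular, $W_0=0$ exactly when $\nu=0$.

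\begin{define}
Let $(r_+,r_-)$ and $(e_+,e_-)$ be the signatures of $h$ on $W_r$ and $W_e$. The list $(r_+,r_-,e_+,e_-,k)$ is the {\em type} of $z$.
\end{define}

A simple real pair is thus counted in $r_+$ or $r_-$ according to the sign of $\omega\sum_j\Gamma_j|v_j|^2$ on its growing mode $v$. For nondegenerate $z$ we have
\begin{equation}
r=r_++r_-,\qquad p=r_++e_++k,\qquad q=r_-+e_-+k.
\label{eq:counts}
\end{equation}

\subsection{The index formula}

We write $\pos$ and $\ngt$ for the numbers of positive and negative squares of a real quadratic form. The next lemma is standard (compare~\cite{GLR}), and we include its short proof.

\begin{lemma}
Let $g$ be a nondegenerate symmetric form on a finite-dimensional real space $X$, let $C$ be $g$-symmetric, and put $Q=g((1+C)\cdot,\cdot)$. Write $X=X_1\oplus X_0\oplus X_2$, where $X_1$ belongs to the real eigenvalues of $C$ below $-1$, $X_0$ to the eigenvalue $-1$, and $X_2$ to all others. This splitting is orthogonal for $g$ and $Q$. Moreover,
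\begin{itemize}
\item[{\bf (i)}] $Q$ has the signature of $-g$ on $X_1$, and the signature of $g$ on $X_2$;
\item[{\bf (ii)}] $\ngt(Q|X_0)\leq\ngt(g|X_0)$ and $\pos(Q|X_0)\leq\pos(g|X_0)$.
\end{itemize}
\label{lem:inertia}
\end{lemma}

\begin{proof}
Invariant subspaces of a symmetric operator with disjoint spectra are orthogonal. For $0\leq t\leq1$, the operator $t(1+C)-(1-t)$ is invertible on $X_1$, and $1+tC$ is invertible on $X_2$. A path of nondegenerate forms has constant signature, which gives (i). On $X_0$ the operator $1+tC$ is invertible for $0\leq t<1$, and neither $\pos$ nor $\ngt$ can increase in the limit $t\to1$. This gives (ii).
\end{proof}

\begin{theorem}
Let $z$ be a relative equilibrium with arbitrary nonzero circulations, and let $q$ be given by~(\ref{eq:pq}). Then
\begin{equation}
\iota\;=\;2q+r_+-r_--\delta,\qquad 0\leq\delta\leq\nu.
\label{eq:index}
\end{equation}
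Here $\delta=\ngt(\langle\cdot,\cdot\rangle|X_0)-\ngt(Q|X_0)$, where $X_0$ is the generalized kernel of $1+C$ in $W$. We have $\delta=0$ if $z$ is nondegenerate or $q=0$, and $\delta=\nu$ if $p=0$.
\label{thm:index}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:inertia} to $X=W$ and $g=\langle\cdot,\cdot\rangle$, which has real signature $(2p,2q)$. The space $iX_1$ belongs to the real eigenvalues of $C$ above $1$. So $W_r=X_1\oplus iX_1$, and this sum is $g$-orthogonal. Multiplication by $i$ is an isometry of $g$, and $g$ has signature $(2r_+,2r_-)$ on $W_r$. Therefore $g$ has signature $(r_+,r_-)$ on $X_1$. Part (i) of the lemma now gives
\begin{align*}
\iota&=r_++\ngt(Q|X_0)+\ngt(g|X_2),\\
2q&=r_-+\ngt(g|X_0)+\ngt(g|X_2).
\end{align*}
Subtracting yields the equality in~(\ref{eq:index}). By part (ii), both $\delta$ and $\delta'=\pos(g|X_0)-\pos(Q|X_0)$ are nonnegative. Their sum is $\nu$. Finally, $q=0$ forces $\delta=0$, and $p=0$ forces $\delta'=0$.
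\end{proof}

\begin{cor}
Every nondegenerate relative equilibrium satisfies~(\ref{eq:star}), and its type is given by
\begin{equation}
2r_\pm=r\pm(\iota-2q),\qquad 2e_-=\iota-r-2k,\qquad 2e_+=2p+2q-\iota-r-2k.
\label{eq:type}
\end{equation}
\label{cor:star}
\end{cor}

\begin{proof}
Solve (\ref{eq:counts}) and~(\ref{eq:index}) for $r_\pm$ and $e_\pm$. The constraints~(\ref{eq:star}) say precisely that these four numbers are nonnegative integers.
\end{proof}

\begin{cor}
Let $z$ be a relative equilibrium, possibly degenerate. If $q=0$, then $r$ equals the Morse index. If $p=0$, then $r$ equals the coindex. In either case $k=0$, and $z$ is linearly stable if and only if $Q$ is definite on $W$.
\label{cor:definite}
\end{cor}

\begin{proof}
For $q=0$, formula~(\ref{eq:index}) reads $\iota=r$. For $p=0$, it reads $2q-\iota-\nu=r$. In both cases $h$ is definite on $W$, so $C^2$ is diagonalizable with real spectrum. By~(\ref{eq:square}), $k=0$ and linear stability amounts to $r=\nu=0$. Since $r\leq\frac12\dim_\R W$, this is equivalent to definiteness of $Q$.
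\end{proof}

\begin{remark}
\begin{enumerate}
\item Positive circulations have $q=0$, which recovers the theorem of~\cite{R18}. Setting $r=\nu=0$ gives the equality $\iota=2q$ of~\cite{HPX}, now also in the presence of complex quadruples. The constraints~(\ref{eq:star}) imply $q\leq\iota\leq p+2q$, which extends Palmore's bound $\iota\leq n-2$~\cite{Pal}.

\item Suppose that $\Gamma_1>0$, that all other circulations are negative, and that $\Gamma\geq0$. Then $2L=\Gamma^2-\sum_j\Gamma_j^2<0$. Formula~(\ref{eq:pq}) excludes $\omega<0$, since $q$ would be negative, and then gives $p=0$. For these circulations the number of real pairs of every relative equilibrium is its coindex.
\end{enumerate}
\end{remark}

\section{Relative Equilibria with Prescribed Index and Spectrum}

We now prove the converse of Corollary~\ref{cor:star}. Eigenvalues of opposite sign can leave the axes when they collide, so the construction has to keep them apart.

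Consider any pair $(h,C)$ in which $h$ is a nondegenerate Hermitian form and $C$ is a conjugate-linear map with $h(Cv,w)=h(Cw,v)$. Its type is defined as in Section~3.1. Call the pair {\em robust} if $1$ is not an eigenvalue of $C^2$ and $h$ is definite on the generalized eigenspace of each real eigenvalue of $C^2$. Such an eigenvalue equals $\mu^2$ for some $\mu\geq0$, because $h(C^2v,v)=h(Cv,Cv)$. We refer to it as a positive or negative {\em mode of value} $\mu$, according to the sign of $h$. It contributes to $r_\pm$ if $\mu>1$ and to $e_\pm$ if $\mu<1$.

Robustness and the type of a robust pair persist under small perturbations. Indeed, the spectral subspace for a small disk about a real eigenvalue stays definite, so the eigenvalues in that disk stay real. An orthogonal sum of robust pairs is robust provided that no value occurs with both signs.

\subsection{Adding a weak vortex or a small dipole}

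By a {\em field} we mean a map $Y(w)=w-\overline{R(w)}$, with $R$ holomorphic on an open subset of $\CC$. The field of a configuration $z$ is given by $R(w)=\sum_j\Gamma_j/(w-z_j)$. A zero $w$ of $Y$ is a {\em stagnation point}, and $\rho=|R'(w)|$ is its {\em strain}.

\begin{define}
A field has two kinds of {\em sites}. Each comes with a map $\Phi$, a form $h_0$, and the conjugate-linear map $C_0=D\Phi-1$.
\begin{itemize}
\item[{\bf (i)}] A {\em single site} is a stagnation point $w$ of strain $\rho\neq1$, together with a sign $\sigma=\pm1$. Here $\Phi=Y$ and $h_0=\sigma|u|^2$ for $u\in\CC$. There is one mode, of value $\rho$ and sign $\sigma$.
\item[{\bf (ii)}] A {\em dipole site} consists of real numbers $a\neq0$ and $b$, and a zero $(w,\xi)$ of
$$
\Phi(w,\xi)=\bigl(Y(w)-a/\bar\xi,\;\; DY(w)\xi-b/\bar\xi\,\bigr),
$$
such that $(h_0,C_0)$ is robust, where $h_0=b|u|^2-2a\re(\bar u\eta)$ for $(u,\eta)\in\CC^2$.
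\end{itemize}
\end{define}

In (ii), the symmetry of $h_0(C_0\cdot,\cdot)$ holds because
$$
h_0\bigl(\Phi-(w,\xi),(dw,d\xi)\bigr)=(aR'\xi-bR)\,dw+(aR+a^2/\xi)\,d\xi
$$
is a closed holomorphic form. At either kind of site $D\Phi$ is invertible. By the implicit function theorem, a site therefore persists, with nearly the same modes, under a locally uniformly small change of $R$. Sites are also unaffected by similarities. A site of the field $\kappa^{-1}Y(w_0+\kappa w)$ gives a site of $Y$ with the same modes, on replacing $(w,\xi,a,b)$ by $(w_0+\kappa w,\kappa\xi,|\kappa|^2a,|\kappa|^2b)$.

\begin{lemma}
Let $z$ be a nondegenerate relative equilibrium with $\omega=1$, $\Gamma>0$ and $L>0$, and choose a site of its field, located at $w$. For all small $\epsilon>0$ there is a relative equilibrium $z^\epsilon$ with $\omega=1$ that consists of the original vortices together with
\begin{itemize}
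\item[{\bf (i)}] one vortex of circulation $\sigma\epsilon^2$, for a single site, or
\item[{\bf (ii)}] two vortices of circulations $\epsilon a$ and $-\epsilon a+\epsilon^2b$, for a dipole site.
\end{itemize}
As $\epsilon\to0$, the original vortices tend to $z$ and the new ones tend to $w$. In suitable bases, the pair $(h,C)|_W$ of $z^\epsilon$ tends to the orthogonal sum of the pair $(h,C)|_W$ of $z$ and $(h_0,C_0)$.
\label{lem:insert}
\end{lemma}

\begin{proof}
Let $x\in\CC^n$ denote the positions of the original vortices, and let $Y_x$ and $\Phi_x$ be built from the field of $x$. In case (i) put $y=z_{n+1}$. In case (ii) use the complex-linear coordinates
$$
y=(w,\xi)=\bigl(z_{n+1},\,(z_{n+2}-z_{n+1})/\epsilon\bigr),
$$
both for positions and for the values of $F$. The last two components of $F$ then become
$$
Y_x(w)-\frac{a-\epsilon b}{\bar\xi}\qquad\mbox{and}\qquad
\frac{Y_x(w+\epsilon\xi)-Y_x(w)}{\epsilon}-\frac{b}{\bar\xi},
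$$
and the new vortices add $\epsilon a|u|^2+(-\epsilon a+\epsilon^2b)|u+\epsilon\eta|^2$ to the form $h$. Their contributions of order $\epsilon$ to the first $n$ components of $F$ cancel. So in both cases the enlarged system has
\begin{equation}
F^\epsilon(x,y)=\bigl(F(x)+O(\epsilon^2),\;\Phi_x(y)+O(\epsilon)\bigr),\qquad
h^\epsilon=h\oplus\epsilon^2\bigl(h_0+O(\epsilon)\bigr).
\label{eq:expansion}
\end{equation}
These expressions are smooth through $\epsilon=0$, and the estimates also hold for derivatives in $(x,y)$.

To remove the rotational symmetry, we solve
\begin{equation}
F^\epsilon(x,y)+(i\theta x,0)=0,\qquad \langle iz,x-z\rangle=0
\label{eq:unfolded}
\end{equation}
for $x$, $y$ and $\theta\in\R$. The real hyperplane $\langle iz,\cdot\rangle=0$ equals $\CC s\oplus\R z\oplus W$. It is complementary to $iz$, and $1+C$ maps it bijectively to itself. At $\epsilon=\theta=0$, the Jacobian of~(\ref{eq:unfolded}) is therefore block triangular with invertible diagonal blocks. The implicit function theorem gives a solution for small $\epsilon$. By~(\ref{eq:identities}), $F^\epsilon(x,y)$ is orthogonal to $i(x,y)$ with respect to $\re h^\epsilon$. Hence $\theta I(x)=0$. As $I(x)$ is close to $L>0$, we get $\theta=0$.

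Finally, multiply the $y$-coordinates of tangent vectors by $\epsilon$. By~(\ref{eq:expansion}), both off-diagonal blocks of $DF^\epsilon$ become $O(\epsilon)$. So $h^\epsilon\to h\oplus h_0$ and $C^\epsilon\to C\oplus C_0$. The two vectors that span the space $V$ of $z^\epsilon$ tend to $(s,0)$ and $(z,0)$. Their orthogonal complement therefore tends to $W\oplus\CC$ or $W\oplus\CC^2$, which proves the last claim.
\end{proof}

Away from $w$ and the vortices, the field of $z^\epsilon$ converges to that of $z$. Any finite collection of sites at other points thus survives the insertion. So do the inequalities $\Gamma>0$ and $L>0$.

\subsection{A supply of sites}

Dipole sites are easy to compute on an axis of symmetry. Suppose that $R$ is real on the real axis, and let primes denote derivatives of $Y$ along that axis. At any real $x$ with $Y(x)\neq0$, the choice $(w,\xi,a,b)=(x,1,Y(x),Y'(x))$ solves $\Phi=0$. Differentiating in real directions and using conjugate-linearity, we find
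$$
C_0v=(N-1)\bar v,\qquad N=\begin{bmatrix}Y'&Y\\ Y''&2Y'\end{bmatrix}.
$$
The eigenvalues of $C_0^2$ are thus $(\tau_\pm-1)^2$, where
\begin{equation}
\tau_\pm=\tfrac12\bigl(3Y'\pm\sqrt{\Delta}\,\bigr),\qquad \Delta=(Y')^2+4YY''.
\label{eq:tau}
\end{equation}
If $\Delta>0$, then on the eigenvector $(1,(\tau_\pm-Y')/Y)$ the form $h_0$ equals $3Y'-2\tau_\pm=\mp\sqrt\Delta$. So $\tau_+$ gives a negative mode and $\tau_-$ gives a positive mode.

The next lemma shows that a weak vortex creates new sites around itself.

\begin{lemma}
Insert a vortex at a single site of strain $\rho$ and sign $\sigma$. For small $\epsilon$, the field of $z^\epsilon$ has the following features, where all strains and values are understood as limits for $\epsilon\to0$.
\begin{itemize}
\item[{\bf (i)}] If $\rho>1$, there is a stagnation point of strain $2\rho+\sigma$.
\item[{\bf (ii)}] If $0<\rho<1$ and $\sigma=1$, there are two stagnation points of strain $|2\rho-1|$.
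\item[{\bf (iii)}] If $0<\rho<1$ and $\sigma=-1$, fix distinct numbers $\mu_1,\dots,\mu_d>\rho$, none equal to $1$ or $|2\rho-1|$. There are $d$ dipole sites at distinct points, of which the $j$th has a positive mode of value $\mu_j$ and a negative mode of value $|2\rho-1|$.
\end{itemize}
\label{lem:sites}
\end{lemma}

\begin{proof}
Let $w_0$ be the site, let $w_\epsilon$ be the position of the new vortex, and let $Y^\epsilon$ be the field of $z^\epsilon$. Put $\kappa=\epsilon e^{i\phi}$, where $R'(w_0)e^{2i\phi}=\rho$. The field of the displaced original vortices vanishes at $w_\epsilon$. Therefore $\kappa^{-1}Y^\epsilon(w_\epsilon+\kappa w)$ converges, locally uniformly for $w\neq0$, to the field with
$$
R_0(w)=\rho w+\sigma/w.
$$
It suffices to find the sites for this field.

If $\sigma(1-\rho)>0$, it has two real zeros, given by $w^2=\sigma/(1-\rho)$, and at these $R_0'=2\rho-1$. If $\sigma=1$, it has two imaginary zeros, given by $w^2=-1/(1+\rho)$, and at these $R_0'=2\rho+1$. This proves (i) and (ii).

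In case (iii), the field on the positive real axis is $(1-\rho)x+1/x>0$. Formula~(\ref{eq:tau}) gives
$$
\Delta=(1-\rho+3x^{-2})^2,\qquad \tau_+-1=1-2\rho,\qquad \tau_--1=-(\rho+3x^{-2}).
$$
Take $x=\sqrt{3/(\mu_j-\rho)}$. The conditions on $\mu_j$ make the resulting pair robust.
\end{proof}

Our starting point is a pair of vortices with circulations $2\pm\beta$, placed at $\pm1-\beta/2$, where $\beta$ is small. It is a relative equilibrium with $\omega=1$, $\Gamma>0$, $L>0$ and $W=0$.

\begin{lemma}
For each $k\geq0$, we can choose $\beta$ so that the field of this pair has, at distinct points, two stagnation points of the same irrational strain $\rho_0\in(0,1)$, a stagnation point of strain $\alpha_0>1$, and $k$ dipole sites at which $C_0^2$ has nonreal eigenvalues.
\label{lem:base}
\end{lemma}

\begin{proof}
The points $-\beta/2\pm i\sqrt3$ are at distance $2$ from both vortices. They are stagnation points of strain $\rho_0=\frac14\sqrt{4+3\beta^2}$. For $\beta=0$ we have $R(w)=4w/(w^2-1)$, so the origin is a stagnation point of strain $4$. At $x=3$,
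$$
Y=\frac32,\qquad Y'=\frac{13}{8},\qquad Y''=-\frac{9}{16},\qquad \Delta=-\frac{47}{64}.
$$
Hence $\tau_\pm-1=(23\pm i\sqrt{47})/16$, and these numbers have nonreal squares. The same is true at any $k$ distinct real points close to $3$. These sites and the one at the origin persist for small $\beta$, and we choose such a $\beta$ for which $\rho_0$ is irrational.
\end{proof}

\subsection{The converse of the index formula}

\begin{theorem}
Let $p,q,\iota,r,k$ be nonnegative integers that satisfy~(\ref{eq:star}) and
\begin{equation}
\iota-r\leq2p+4.
\label{eq:range}
\end{equation}
Then there is a nondegenerate relative equilibrium with $p+2$ positive and $q$ negative circulations, and with $\omega,\Gamma,L>0$, that has Morse index $\iota$, exactly $r$ real pairs and exactly $k$ complex quadruples. If $r=k=0$, it is linearly stable.
\label{thm:converse}
\end{theorem}

\begin{proof}
Define nonnegative integers $r_\pm$ and $e_\pm$ by~(\ref{eq:type}). They satisfy~(\ref{eq:counts}), and condition~(\ref{eq:range}) becomes
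$$
e_-\leq r_++e_++2.
$$
By Theorem~\ref{thm:index}, it is enough to realize the type $(r_+,r_-,e_+,e_-,k)$ with the stated signs. Put $\ell=\min\{e_-,2\}$ and write
$$
e_--\ell=d_r+d_e,\qquad 0\leq d_r\leq r_+,\qquad 0\leq d_e\leq e_+,\qquad m=e_+-d_e.
$$
Start from the pair of Lemma~\ref{lem:base}. We first fix target values for the modes.

Let $\sigma_0,\sigma_1,\dots$ be a list of $r_+-d_r$ signs $+1$ and $r_-$ signs $-1$, and set $\alpha_{j+1}=2\alpha_j+\sigma_j$. Then $1<\alpha_0<\alpha_1<\cdots$. Set $\rho_{j+1}=|2\rho_j-1|$ for $0\leq j\leq m$. Each $\rho_j$ differs from $\pm2^j\rho_0$ by an integer. Since $\rho_0$ is irrational, the $\rho_j$ are distinct and lie in $(0,1)$. Finally, choose distinct numbers $\mu_j$, different from all the $\alpha$'s and $\rho$'s, with $d_e$ of them in $(\rho_m,1)$ and $d_r$ of them in $(1,\infty)$.

Now apply Lemma~\ref{lem:insert} repeatedly, in the following order.
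\begin{enumerate}
\item Insert dipoles at the $k$ dipole sites of Lemma~\ref{lem:base}. Each adds one complex quadruple.
\item Insert single vortices with signs $\sigma_0,\sigma_1,\dots$. The first goes at the stagnation point of strain near $\alpha_0$. Each later one goes at a stagnation point created by its predecessor, as in Lemma~\ref{lem:sites}(i). This adds modes of sign $\sigma_j$ and value near $\alpha_j$.
\item Insert $m$ positive vortices. The first goes at a stagnation point of strain near $\rho_0$, and each later one at a stagnation point supplied by Lemma~\ref{lem:sites}(ii). This adds positive modes with values near $\rho_0,\dots,\rho_{m-1}$. Two stagnation points of strain near $\rho_m$ are now available, also when $m=0$.
\item Insert negative vortices at $\ell$ of these two points. This adds $\ell$ negative modes with values near $\rho_m$.
\item If $d_r+d_e>0$, then $\ell=2$. Insert dipoles at the $d_r+d_e$ sites that Lemma~\ref{lem:sites}(iii) provides near the last negative vortex. The $j$th dipole adds a positive mode with value near $\mu_j$ and a negative mode with value near $\rho_{m+1}$.
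\end{enumerate}

No target value equals $1$, and none is used with both signs. The number of insertions is fixed in advance. Each insertion at most doubles the existing errors in the strains and values, apart from a new error that tends to zero with its own $\epsilon$. By choosing the successive $\epsilon$'s small enough, we preserve all sites that are still needed, and we keep every error below one third of the smallest gap in the set formed by the targets and $1$. Every orthogonal sum in Lemma~\ref{lem:insert} is then robust. By induction, each new relative equilibrium is robust, hence nondegenerate, and the types add.

The final type is
$$
\bigl((r_+-d_r)+d_r,\;\; r_-,\;\; m+d_e,\;\; \ell+d_r+d_e,\;\; k\bigr)=(r_+,r_-,e_+,e_-,k).
$$
Each dipole contains one vortex of each sign. So there are $2+r_++e_++k=p+2$ positive vortices and $r_-+e_-+k=q$ negative ones. If $r=k=0$, robustness makes $B^2=C^2-1$ diagonalizable on $W$ with negative eigenvalues, which gives linear stability.
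\end{proof}

\begin{cor}
Consider nondegenerate relative equilibria with arbitrary circulations.
\begin{itemize}
\item[{\bf (i)}] The lists $(p,q,\iota,r,k)$ that occur with $n_-\leq n_+$ are exactly the solutions of~(\ref{eq:star}) in nonnegative integers with $q\leq p+2$.
\item[{\bf (ii)}] For any $p$ and $q$, every solution of~(\ref{eq:star}) with $\iota\leq n$ occurs with $n=p+q+2$ vortices.
\item[{\bf (iii)}] For a given signature $(p,q)$, the number of real pairs is a function of the Morse index if and only if $pq=0$.
\item[{\bf (iv)}] Linearly stable solutions exist for all $n_+\geq2$ and $0\leq n_-\leq n_+$.
\end{itemize}
\end{cor}

\begin{proof}
If $n_-\leq n_+$, then $q\leq n_-\leq n_+\leq p+2$ by~(\ref{eq:pq}). Conversely, (\ref{eq:star}) gives $\iota-r\leq2q$, so $q\leq p+2$ implies~(\ref{eq:range}). This proves (i). The constraints also give $\iota-r\leq2\iota-2q$, so $\iota\leq p+q+2$ implies~(\ref{eq:range}). This proves (ii).

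For (iii), the case $pq=0$ is Corollary~\ref{cor:definite}. If $p,q\geq1$, apply (ii) with $\iota=p+q$ and $k=0$, taking first $r=p+q$ and then $r=p+q-2$. For (iv), apply Theorem~\ref{thm:converse} with $p=n_+-2$, $q=n_-$, $\iota=2q$ and $r=k=0$.
\end{proof}

\section{Two Applications}

\subsection{Collinear relative equilibria}

The constraints~(\ref{eq:star}) allow $r=0$ however large $n_-$ is compared with $n_+$. For collinear solutions this cannot happen, whatever the strengths of the vortices.

\begin{theorem}
Every collinear relative equilibrium satisfies $r\geq\frac13(2n_--5n_+-5)$.
\label{thm:collinear}
\end{theorem}

\begin{proof}
The equation $F(z)=0$ shows that the line of the vortices passes through the origin, so we may assume that $z\in\R^n$. Then $C$ preserves $\R^n$, on which $\langle\cdot,\cdot\rangle$ has $n_+$ positive squares. The eigenvalues of $C$ below $-1$ are nontrivial and have total multiplicity $r$ on $\CC^n$. Lemma~\ref{lem:inertia}, applied to $X=\R^n$, therefore gives
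\begin{equation}
\pos(Q|\R^n)\leq n_++r.
\label{eq:upper}
\end{equation}

We bound the left side from below, using the field $Y(x)=x-\sum_j\Gamma_j/(x-z_j)$ on the real axis. We may assume that $m=n_--n_+-1$ is positive. At least $m$ of the gaps between neighboring vortices have a negative vortex at each end, and $Y$ changes sign in each of them. So $Y$ has distinct real zeros $c_1,\dots,c_m$.

Since $F(z)=0$, the Laurent series of $Y$ at each pole has no constant term. Comparing principal parts and the behavior at infinity gives
$$
Y(x)^2=x^2-2\Gamma+\sum_j\frac{\Gamma_j^2}{(x-z_j)^2}.
$$
Let $P$ be the positive semidefinite $m\times m$ matrix with entries
$$
P_{ab}=\sum_j\frac{\Gamma_j^2}{(z_j-c_a)^2(z_j-c_b)^2}.
$$
Differentiating the formula for $Y^2$ twice at $c_a$ yields $Y'(c_a)^2=1+3P_{aa}$.

Define $v^a\in\R^n$ by $v^a_j=1/(z_j-c_a)$. Then $(v^a_j-v^a_l)/(z_j-z_l)=-v^a_jv^a_l$, and so
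$$
2Q(v^a,v^b)=2\langle v^a,v^b\rangle+\langle v^a,v^b\rangle^2-P_{ab}
=\bigl(1+\langle v^a,v^b\rangle\bigr)^2-1-P_{ab}.
$$
The number $1+\langle v^a,v^b\rangle$ is the difference quotient of $Y$ at $c_a$ and $c_b$. It vanishes for $a\neq b$ and equals $Y'(c_a)$ for $a=b$. Thus the matrix $2Q(v^a,v^b)$ equals $D-P-E$, where $D={\rm diag}(1+3P_{aa})$ and all entries of $E$ are $1$.

The positive semidefinite matrix $D^{-1/2}PD^{-1/2}$ has trace at most $m/3$. At least $2m/3$ of its eigenvalues are therefore less than $1$, which means that $\pos(D-P)\geq2m/3$. Since $E$ has rank one, $\pos(Q|\R^n)\geq2m/3-1$. Combining this with~(\ref{eq:upper}) completes the proof.
\end{proof}

\subsection{Two pairs of equal vortices}

For circulations $(1,1,m,m)$ with $-1<m<1$, Roberts gives a continuous family of asymmetric relative equilibria with $\omega=1/2$, equal to $(1,-1,i\sqrt3,\sqrt5)$ at $m=0$. He proves that it is nondegenerate for $m<0$, except where $L=m^2+4m+1$ vanishes \cite[Sections 4.2 and 4.3]{R18}. Its spectrum for $m<0$ is examined there only numerically.

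\begin{cor}
For $-2+\sqrt3<m<0$, the asymmetric relative equilibrium has Morse index~$3$. Its nontrivial eigenvalues are one real pair and one imaginary pair.
\end{cor}

\begin{proof}
On this interval $\omega,\Gamma,L>0$, so $(p,q)=(0,2)$. Corollary~\ref{cor:definite} gives $k=0$ and $r=4-\iota$, and $\iota$ is constant by nondegeneracy. As $m\to0$, the normalized circulations tend to $(2,2,0,0)$ and $C$ tends to a block triangular map. The nontrivial eigenvalues of $C^2$ therefore tend to $|R'(i\sqrt3)|^2=1/4$ and $|R'(\sqrt5)|^2=9/4$, where $R(w)=4w/(w^2-1)$. Hence $r=1$.
\end{proof}

\section{Conclusion}

For circulations of any sign, the Morse index of a nondegenerate relative equilibrium is, up to the constant $2q$, a signed count of its real pairs. The resulting constraints~(\ref{eq:star}) are the only ones when at least half of the vortices spin with the rotation, and also when the index is at most $p+q+2$.

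We have not determined which data occur when $\iota-r>2p+4$. The smallest open case, $(p,q,\iota)=(0,3,6)$, includes the question of whether five vortices can form a nondegenerate local maximum of the reduced Hamiltonian. Theorem~\ref{thm:collinear} suggests that new obstructions appear in this range. It would be interesting to know whether every linearly stable relative equilibrium, collinear or not, satisfies $n_-\leq K n_+$ for an absolute constant $K$.

\end{document}
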